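\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Mixed finite elements without spurious instabilities\\ for incompressible finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inf-sup stable mixed finite elements for incompressible finite elasticity can become unstable at loads that the body carries safely, however fine the mesh.
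We determine which Lagrange-type pairs are free of this defect for all materials and all sufficiently regular equilibria.
They are exactly the pairs that are asymptotically divergence-free for the linear Stokes problem.
The obstacle at finite strain is that the space of admissible variations depends on the deformation, and the discrete space is not contained in the exact one.
We overcome it with projections along fixed complements, an idea from embedded Trefftz methods.
For Scott--Vogelius elements, with no stabilization, we obtain quasi-optimal error bounds uniformly in the bulk modulus, the correct Morse index, convergence of the critical load, and twice the order of convergence for limit loads.
The Taylor--Hood and MINI elements are shown to fail on a neo-Hookean benchmark.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite element computation for a rubber-like body should find its equilibria and should also tell when they cease to be stable.
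Mixed displacement--pressure methods that work well in linear elasticity can fail at the second task.
Their tangent stiffness acquires negative modes that have no physical counterpart, and the computed critical load is then too small.

Spurious modes at large strain were studied by Pantuso and Bathe \cite{PB97}.
Auricchio, Beir\~ao da Veiga, Lovadina and Reali \cite{ABLR05} gave a model problem in which inf-sup stable elements lose stability before the continuous problem does.
The reason is that the second variation is positive only on variations that satisfy the linearized constraint, whereas discrete variations satisfy it weakly.
In \cite{ABLR10} they recovered the correct stability range of linearized model problems with exactly divergence-free splines.
At a general finite deformation the linearized constraint has variable coefficients that depend on the unknown solution, and this construction is not available.
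The study \cite{ABLRTW13} examined critical loads at bifurcation and limit points in the nonlinear regime and left a general cure as an open problem.

Le Tallec \cite{LT82} proved convergence of mixed methods for the nonlinear problem under discrete stability hypotheses.
Braess and Ming \cite{BM05} obtained error estimates that are robust in the bulk modulus.
The closest result to ours is that of Hong, Liu and Xu \cite{HLX}.
They show that a stable linear saddle point problem has a stable discretization after adding a penalty with a sufficiently large, problem-dependent weight, and they apply this to linearized incompressible elasticity.
More recently, four-field formulations were proposed in \cite{FNSZ25,BLR26}, and \cite{BLR26} analyzes the linearized problem.
To our knowledge, no method has been proved to reproduce the stability range along general nonlinear equilibrium paths.

Our approach comes from the embedded Trefftz method for the Navier--Stokes equations of Stocker, Voulis, Lehrenfeld and Lederer \cite{SVLL26}; see also \cite{LLSV24}.
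There the discrete space is the kernel of a projected differential operator that depends on the current iterate.
Kernels for different iterates are compared by projecting along one complement that serves all of them \cite[Lemma~4.2]{SVLL26}.
The discrete admissible variations in elasticity form a kernel of the same kind.
We construct a complement that is common to all deformations near an exact equilibrium, and we project in both directions between the discrete and the exact kernel.

\paragraph{Contributions.}
We consider Stokes-stable Lagrange-type pairs in two and three dimensions, arbitrary smooth stored energies, and equilibria with displacement in $H^3$ and pressure in $H^2$.
The deformation and the load need not be small.
Incompressible and nearly incompressible materials are treated together.
\begin{itemize}
\item We solve the problem of \cite{ABLRTW13} in this setting by a necessary and sufficient criterion.
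The min--max values of the discrete second variation converge to the exact ones, for all materials and equilibria, if and only if a number $\delta_h$ defined by the linear Stokes pair tends to zero (\cref{thm:minmax,thm:necessary}).
For Scott--Vogelius elements $\delta_h=0$, so no parameter has to be chosen.
\item If $\delta_h\to0$ and the degree is at least two, every nondegenerate equilibrium of finite Morse index has a quasi-optimal discrete approximation with the same index.
It is unique in a neighbourhood that does not shrink with the mesh (\cref{thm:banach}).
\item For these pairs the discrete stability range converges, whatever the mechanism of instability (\cref{cor:range}).
Limit loads converge with twice the order of the solution (\cref{thm:limit}).
\item For the Taylor--Hood and MINI elements, the discrete critical load can be an arbitrarily small fraction of the true one on all fine meshes (\cref{thm:benchmark}).
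\end{itemize}
We work on quasi-uniform meshes and do not treat equilibria with unbounded strain.
At bifurcation points we prove convergence of the critical load without a rate.

\paragraph{Outline.}
\Cref{sec:disc} introduces the discretization and the defect $\delta_h$.
\Cref{sec:recap} collects the linear tools.
The projections and the convergence theory are in \cref{sec:analysis}.
\Cref{sec:failure} proves that the criterion is necessary and treats the benchmark.

\subsection{The incompressible elasticity problem}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope.
The body is clamped on a closed set $\Gamma_D\subset\partial\Omega$ of positive surface measure, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$ is not empty.
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2(\Omega)$ inner product and norm, and set
\[
V=\{v\in H^1(\Omega)^d: v|_{\Gamma_D}=0\},\qquad |v|=\norm{\nabla v},\qquad Q=L^2(\Omega),\qquad X=V\times Q .
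\]
For $\xi=(u,p)$ let $\norm\xi_X=|u|+\norm p$ and $\norm\xi_\infty=\norm{\nabla u}_{L^\infty}+\norm p_{L^\infty}$.
We call $\xi\in X$ a \emph{state} if $\norm\xi_\infty<\infty$ and $F=I+\nabla u$ has determinant $J$ bounded below by a positive constant.

The stored energy $W$ is a smooth function on matrices with positive determinant.
The volume change is measured by $G(F)=\Theta(\det F)$, where $\Theta$ is smooth on $(0,\infty)$, $\Theta'>0$, $\Theta(1)=0$ and $\Theta'(1)=1$.
Common choices are $\Theta(J)=J-1$ and $\Theta(J)=\ln J$.
Let $\eps\in[0,1]$ be the inverse bulk modulus, $f\in V'$ the load, and $b$ a bounded symmetric form on $V$ describing elastic supports.
For dead loading, $b=0$.
An \emph{equilibrium} is a state that is a critical point of
\begin{equation}\label{eq:lagr}
\mathcal L(u,p)=\int_\Omega\Bigl(W(F)-p\,G(F)-\frac\eps2p^2\Bigr)\,dx+\frac12b(u,u)-\langle f,u\rangle .
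\end{equation}
For $\eps=0$ an equilibrium satisfies $J=1$.

At a state $\xi$ we define
\[
a_\xi(w,v)=\int_\Omega\bigl(D^2W(F)-p\,D^2G(F)\bigr)[\nabla w,\nabla v]\,dx+b(w,v),\qquad B_\xi v=DG(F):\nabla v .
\]
The second variation of the energy and its min--max values are
\begin{equation}\label{eq:sigma}
s_\xi(v)=a_\xi(v,v)+\eps^{-1}\norm{B_\xi v}^2,\qquad
\sigma_j(\xi)=\inf_{\substack{E\subset V\\ \dim E=j}}\ \max_{\substack{v\in E\\ |v|=1}}s_\xi(v).
\end{equation}
Throughout, if $\eps=0$, then $\eps^{-1}\norm g^2$ means $0$ for $g=0$ and $+\infty$ otherwise.
An equilibrium is \emph{stable} if $\sigma_1>0$.
Its \emph{Morse index} is the number of negative $\sigma_j$.
Since the quotient uses the $H^1$ norm, $\sigma_1$ detects surface instabilities and loss of ellipticity as well as buckling.

We call an equilibrium \emph{$K$-regular} if
\[
\norm u_{H^3}+\norm p_{H^2}+\norm b\le K\qquad\text{and}\qquad J\ge1/K .
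\]

\section{Mixed discretization and Trefftz spaces}\label{sec:disc}

\subsection{Meshes and finite element spaces}

We use a shape-regular, quasi-uniform family of simplicial meshes that resolve $\Gamma_D$, with mesh size $h\le1$.
The displacement space is $V_h=[S_h]^d\subset V$, the pressure space is $Q_h$, and $X_h=V_h\times Q_h$.
Both $S_h$ and $Q_h$ are of \emph{Lagrange type}: they are built from affine copies of a polynomial reference element whose degrees of freedom are point values.
The local space of $S_h$ contains $\mathbb P^k$, $k\ge1$.
The space $Q_h$ is continuous or discontinuous, and its local space contains $\mathbb P^{k-1}$.
We write $I_h$ for nodal interpolation in any of these spaces and $\Pi$ for the $L^2$ projection onto $Q_h$.

\begin{assumption}[Stokes stability]\label{ass:stokes}
There are $\beta>0$, independent of $h$, and linear maps $D_h:Q_h\to V_h$ such that $\Pi\Div D_hq=q$ and $|D_hq|\le\beta^{-1}\norm q$.
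\end{assumption}

This is the usual inf-sup condition, and we assume it from now on.
The \emph{defect} of the pair is
\begin{equation}\label{eq:defect}
\delta_h=\sup_{v\in V_h^\eps\setminus\{0\}}\frac{\norm{(\id-\Pi)\Div v}}{|v|},\qquad
V_h^\eps=\begin{cases}\{v\in V_h:\Pi\Div v=0\},&\eps=0,\\ V_h,&\eps>0.\end{cases}
\end{equation}
It depends on $\eps$ only through the distinction between these two cases.
It vanishes in both if $\Div V_h\subset Q_h$.

\subsection{Constraint operator and Trefftz space}

For $\eps=0$ the exact and discrete admissible variations at a state $\xi$ are
\[
\mathbb T(\xi)=\ker B_\xi,\qquad \mathbb T_h(\xi)=\{v\in V_h:\Pi B_\xi v=0\}.
\]
In the language of \cite{SVLL26}, $\mathbb T_h(\xi)$ is a weak Trefftz space for the first-order operator $B_\xi$.
This operator has variable coefficients.
So even if $\delta_h=0$, one cannot expect $\mathbb T_h(\xi)\subset\mathbb T(\xi)$ once the deformation is not affine.

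\subsection{Mixed discretization of the elasticity problem}

The method is the plain Galerkin method: find a state $\xi_h=(u_h,p_h)\in X_h$ with
\begin{equation}\label{eq:disc}
\langle\mathcal L'(\xi_h),\eta\rangle=0\qquad\forall\,\eta\in X_h .
\end{equation}
Its solutions are the critical points, constrained if $\eps=0$, of the discrete energy
\[
\mathcal E_h(u)=\int_\Omega W(I+\nabla u)\,dx+\frac12b(u,u)-\langle f,u\rangle+\frac1{2\eps}\norm{\Pi G(I+\nabla u)}^2 .
\]
The discrete second variation at a state $\zeta$ is
\[
s_{\zeta,h}(v)=a_\zeta(v,v)+\eps^{-1}\norm{\Pi B_\zeta v}^2,\qquad v\in V_h .
\]
Its min--max values $\sigma_{j,h}(\zeta)$ are defined as in \eqref{eq:sigma}, with $E\subset V_h$ and $\inf\emptyset=+\infty$.
The finite ones are the eigenvalues of the tangent stiffness, on $\mathbb T_h(\zeta)$ if $\eps=0$ and on $V_h$ otherwise.
Discrete stability and the discrete Morse index refer to these values.

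\section{Recap: Stokes pairs and interpolation}\label{sec:recap}

Unless stated otherwise, the positive constants $C,c,h_0,\rho_0$ depend only on $\Omega$, $\Gamma_D$, $W$, $\Theta$, $K$, $\beta$, the reference elements and the mesh constants.
They do not depend on $h$, $\eps$ or $j$.

\subsection{Stable pairs}

\begin{theorem}[Scott--Vogelius elements on barycentric refinements \cite{AQ92,Z05,GN18}]\label{thm:SV}
Let the meshes be barycentric refinements of shape-regular simplicial meshes, and let $k\ge d$.
For every discontinuous piecewise $\mathbb P^{k-1}$ function $q$ of mean zero there is a continuous piecewise $\mathbb P^k$ field $w$, vanishing on $\partial\Omega$, with $\Div w=q$ and $|w|\le C\norm q$.
\end{theorem}

The mean-value condition is removed as follows.
Since $\Gamma_N\ne\emptyset$, there is a smooth $v_0\in V$ with $\int_\Omega\Div v_0=1$.
For small $h$, subtracting a multiple of $\Div I_hv_0$ reduces any $q\in Q_h$ to mean zero.
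Hence these elements, introduced in \cite{SV85}, satisfy \cref{ass:stokes} with $\delta_h=0$.
The same argument gives a bounded right inverse $D:Q\to V$ of the divergence.
For the stability of the Taylor--Hood and MINI pairs, see \cite{BBF13}.

\subsection{Interpolation and Taylor estimates}

For $d\le3$, the space $H^2(\Omega)$ embeds into $C^{0,1/2}\cap W^{1,6}$.
It is an algebra, it is stable under composition with smooth functions, and it acts boundedly on $V$ by multiplication.
We need the following form of superapproximation, cf.\ \cite{NS74}.

\begin{lemma}[Superapproximation]\label{lem:super}
For $\varphi\in H^2(\Omega)$, $w\in S_h$ and $q\in Q_h$,
\[
|\varphi w-I_h(\varphi w)|\le Ch^{1/2}\norm\varphi_{H^2}|w|,\qquad
\norm{\varphi q-I_h(\varphi q)}\le Ch^{1/2}\norm\varphi_{H^2}\norm q .
\]
\end{lemma}
\begin{proof}
Let $\norm\varphi_{H^2}=1$, and let $\varphi_T,w_T$ be the mean values on an element $T$.
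Then $\norm{\varphi-\varphi_T}_{L^\infty(T)}\le Ch^{1/2}$.
Since $I_h$ reproduces $\varphi_Tq$, the second estimate follows from the $L^\infty$ stability of $I_h$ and an inverse inequality.

For the first, put $g=(\varphi-\varphi_T)(w-w_T)$.
On $T$ we have
\[
(\id-I_h)(\varphi w)=w_T(\id-I_h)\varphi+(\id-I_h)g .
\]
Here $|w_T|\le Ch^{-d/6}\norm w_{L^6}\le Ch^{-1/2}|w|$ and $\norm{\nabla(\id-I_h)\varphi}_{L^2(T)}\le Ch\norm\varphi_{H^2(T)}$.
Inverse inequalities give
\begin{align*}
\norm{\nabla g}_{L^2(T)}&\le Ch^{1/2}\norm{\nabla w}_{L^2(T)}+\norm{\nabla\varphi}_{L^6(T)}\norm{w-w_T}_{L^3(T)}\le Ch^{1/2}\norm{\nabla w}_{L^2(T)},\\
\norm{\nabla I_hg}_{L^2(T)}&\le Ch^{d/2-1}\norm g_{L^\infty(T)}\le Ch^{1/2}\norm{\nabla w}_{L^2(T)} .
\end{align*}
Squaring and summing over the elements proves the claim.
\end{proof}

For $2\le r\le k$ and $\eta_h\in X_h$ we use the standard bounds
\begin{equation}\label{eq:interp}
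\begin{gathered}
\norm{\xi-I_h\xi}_X\le Ch^r\norm\xi_{H^{r+1}\times H^r},\qquad
\norm{\xi-I_h\xi}_\infty\le Ch^{1/2}\norm\xi_{H^3\times H^2},\\
\norm{\eta_h}_\infty\le Ch^{-d/2}\norm{\eta_h}_X .
\end{gathered}
\end{equation}

The Hessian of $\mathcal L$ at $\xi$ is the symmetric form
\[
\mathcal A_\xi\bigl((w,z),(v,q)\bigr)=a_\xi(w,v)-(z,B_\xi v)-(q,B_\xi w)-\eps(z,q).
\]
Let $\xi$ be $K$-regular, and let $\zeta,\zeta'$ lie within $\norm\cdot_\infty$-distance $\rho\le\rho_0$ of $\xi$.
For small $\rho_0$, the segments between these states take values in a fixed compact set on which $W$ and $G$ are smooth.
Taylor's formula gives, with operator norms in the first line,
\begin{subequations}
\begin{align}
\norm{a_\zeta-a_\xi}+\norm{B_\zeta-B_\xi}&\le C\rho,\label{eq:T0}\\
|\langle\mathcal L'(\zeta)-\mathcal L'(\zeta'),\eta\rangle-\mathcal A_\xi(\zeta-\zeta',\eta)|&\le C\rho\norm{\zeta-\zeta'}_X\norm\eta_X,\label{eq:T1}\\
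|\langle\mathcal L'(\zeta)-\mathcal L'(\xi),\eta\rangle-\mathcal A_\xi(\zeta-\xi,\eta)|&\le C\norm{\zeta-\xi}_X^2\norm\eta_\infty .\label{eq:T2}
\end{align}
\end{subequations}

\section{Analysis of the mixed method}\label{sec:analysis}

Fix a $K$-regular equilibrium $\xi$, and drop it from the notation $a,B,s,\sigma_j,\mathcal A$.
A bounded symmetric form $\tilde a$ on $V$ and a bounded operator $\tilde B:V\to Q$ are called \emph{$\rho$-close} if
\[
\norm{\tilde a-a}+\norm{\tilde B-B}\le\rho .
\]
For such a pair, let $\tilde s_h(v)=\tilde a(v,v)+\eps^{-1}\norm{\Pi\tilde Bv}^2$ on $V_h$.
Its min--max values are $\tilde\sigma_{j,h}$, and $\tilde Z_h$ is the subspace on which it is finite.
By \eqref{eq:T0}, this covers the second variation at all states near $\xi$.

\subsection{Projections between deformation-dependent Trefftz spaces}

We have $DG(F)=\theta\cof F$ with $\theta=\Theta'(J)\ge c$.
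Put $N=F/J=(\cof F)^{-\top}$.
The entries of $\theta$, $N$ and $\cof F$ are bounded in $H^2$.
The rows of $\cof F$ are divergence-free (Piola's identity), so
\begin{equation}\label{eq:piola}
Bv=\theta\Div\bigl((\cof F)^\top v\bigr),\qquad B(Nw)=\theta\Div w\qquad\forall\,v,w\in V .
\end{equation}
Thus $Rq=ND(q/\theta)$ defines a right inverse $R:Q\to V$ of $B$ with $\norm R\le C$.
Also, $\ker B$ is infinite-dimensional, and therefore
\begin{equation}\label{eq:bounded}
|\sigma_j|\le\norm a\le C\qquad\text{for all }j .
\end{equation}

\begin{lemma}[A common complement]\label{lem:complement}
For $h\le h_0$ there is a subspace $\mathbb L_h\subset V_h$, depending on $\xi$ but not on $\tilde B$, with the following property.
If $\norm{\tilde B-B}\le\rho_0$, then $\Pi\tilde B:\mathbb L_h\to Q_h$ is bijective, and its inverse $\tilde R_h$ satisfies $\norm{\tilde R_h}\le C$.
In particular, $V_h=\mathbb T_h(\zeta)\oplus\mathbb L_h$ for all states $\zeta$ near $\xi$.
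\end{lemma}
\begin{proof}
For $q\in Q_h$ define
\[
\hat q=I_h(\theta q)\in Q_h,\qquad w=D_h\hat q,\qquad L_hq=I_h(Nw)\in V_h .
\]
By \cref{lem:super} and \cref{ass:stokes},
\[
\norm{\hat q-\theta q}+|L_hq-Nw|\le Ch^{1/2}\norm q,\qquad |w|+|L_hq|\le C\norm q .
\]
With \eqref{eq:piola} and $(\hat q,\Div w)=\norm{\hat q}^2$ we obtain
\[
(q,\tilde BL_hq)\ge(\theta q,\Div w)-C(h^{1/2}+\rho_0)\norm q^2\ge\norm{\hat q}^2-C(h^{1/2}+\rho_0)\norm q^2 .
\]
Since $\theta\ge c$, the right-hand side is at least $c\norm q^2$ for small $h_0$ and $\rho_0$.
So $\Pi\tilde BL_h$ has a uniformly bounded inverse on $Q_h$.
Take $\mathbb L_h=L_hQ_h$ and $\tilde R_h=L_h(\Pi\tilde BL_h)^{-1}$.
\end{proof}

The next lemma carries the defect of the Stokes pair over to a finite deformation.

\begin{lemma}[Defect at finite strain]\label{lem:defect}
If $(\tilde a,\tilde B)$ is $\rho$-close, then
\[
\norm{Bv-\Pi\tilde Bv}\le C(\delta_h+h^{1/2}+\rho)\,|v|\qquad\forall\,v\in\tilde Z_h .
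\]
\end{lemma}
\begin{proof}
\emph{Case $\eps=0$.}
Here $\theta=1$ and $\Pi\tilde Bv=0$.
Let $w=I_h((\cof F)^\top v)\in V_h$.
By \eqref{eq:piola} and \cref{lem:super}, we have $|w|\le C|v|$ and $\norm{\Div w-Bv}\le Ch^{1/2}|v|$.
Hence $\norm{\Pi\Div w}\le C(h^{1/2}+\rho)|v|$.
The field $w'=w-D_h\Pi\Div w$ satisfies $\Pi\Div w'=0$, so $\norm{\Div w'}\le\delta_h|w'|\le C\delta_h|v|$.
Since $|w-w'|\le C(h^{1/2}+\rho)|v|$, the triangle inequality gives the bound for $\norm{Bv}$.

\emph{Case $\eps>0$.}
Let $e_1,\dots,e_d$ be the coordinate vectors.
Since $\partial_jv_i=\Div(v_ie_j)$ and $v_ie_j\in V_h$, the functions $q_{ij}=\Pi\partial_jv_i$ satisfy $\norm{\partial_jv_i-q_{ij}}\le\delta_h|v|$.
With $M=DG(F)$, \cref{lem:super} gives
\[
\norm{(\id-\Pi)Bv}\le\Bigl\lVert M:\nabla v-\sum_{i,j}I_h(M_{ij}q_{ij})\Bigr\rVert\le C(\delta_h+h^{1/2})|v| .
\]
It remains to add $\norm{\Pi(B-\tilde B)v}\le\rho|v|$.
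\end{proof}

\begin{lemma}[Transfer in both directions]\label{lem:transfer}
Let $(\tilde a,\tilde B)$ be $\rho$-close, $\rho\le\rho_0$ and $h\le h_0$.
Let $P_h$ be the orthogonal projection of $(V,|\cdot|)$ onto $V_h$, and define
\begin{align*}
\Phi&:\tilde Z_h\to V,&\Phi v&=v-R(Bv-\Pi\tilde Bv),\\
\Phi_h&:V\to V_h,&\Phi_hv&=P_hv-\tilde R_h\Pi(\tilde BP_hv-Bv).
\end{align*}
Then $B\Phi v=\Pi\tilde Bv$ and $\Pi\tilde B\Phi_hv=\Pi Bv$. Moreover,
\[
|\Phi v-v|\le C(\delta_h+h^{1/2}+\rho)|v|,\qquad |\Phi_hv-v|\le C\bigl(\dist(v,V_h)+\rho|v|\bigr).
\]
\end{lemma}
\begin{proof}
The identities follow from $BR=\id$ and $\Pi\tilde B\tilde R_h=\id$.
The first bound follows from \cref{lem:defect}.
The second follows from \cref{lem:complement} and $\tilde BP_hv-Bv=\tilde B(P_hv-v)+(\tilde B-B)v$.
\end{proof}

For $\eps=0$ these maps take the discrete kernel into the exact one along the range of $R$, and the exact kernel into the discrete one along $\mathbb L_h$.
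For $\eps>0$ they do not increase the volumetric term of the second variation.
This is why no factor $\eps^{-1}$ enters the estimates below.

\subsection{Convergence of the min--max values}

We now combine the two maps with the min--max principle.
Comparing spectra through the gap between subspaces is classical, cf.\ \cite{DNR78}.

\begin{theorem}[No spurious and no missed instabilities]\label{thm:minmax}
Let $(\tilde a,\tilde B)$ be $\rho$-close, $\rho\le\rho_0$ and $h\le h_0$.
\begin{enumerate}
\item[(a)] For all $j\ge1$,
\begin{equation}\label{eq:lower}
\tilde\sigma_{j,h}\ge\sigma_j-C(\delta_h+h^{1/2}+\rho).
\end{equation}
\item[(b)] For each $j$ and $\kappa>0$, we have $\tilde\sigma_{j,h}\le\sigma_j+\kappa$ once $h$ and $\rho$ are below a threshold that may depend on $\xi$, $\eps$, $j$ and $\kappa$.
\end{enumerate}
In particular, if $\delta_h\to0$ and $\norm{\zeta_h-\xi}_\infty\to0$, then $\sigma_{j,h}(\zeta_h)\to\sigma_j(\xi)$ for every $j$.
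\end{theorem}
\begin{proof}
(a) Put $\omega=\delta_h+h^{1/2}+\rho$.
By \eqref{eq:bounded} and $\tilde\sigma_{j,h}\ge-C$, the claim is trivial unless $\omega$ is small.
We may thus assume $|\Phi v-v|\le\frac12|v|$, so that $\Phi$ is injective.
By \cref{lem:transfer}, the volumetric terms of $s(\Phi v)$ and $\tilde s_h(v)$ are equal. Therefore
\[
s(\Phi v)\le\tilde s_h(v)+C\omega|v|^2\qquad\forall\,v\in\tilde Z_h .
\]
Let $E_h\subset\tilde Z_h$ have dimension $j$.
Then so does $\Phi E_h$, and there is $v\in E_h\setminus\{0\}$ with $s(\Phi v)\ge\sigma_j|\Phi v|^2$.
Using \eqref{eq:bounded} and $\bigl||\Phi v|^2-|v|^2\bigr|\le C\omega|v|^2$, we get $\tilde s_h(v)\ge(\sigma_j-C\omega)|v|^2$.
On subspaces not contained in $\tilde Z_h$ the maximum is $+\infty$.
This proves \eqref{eq:lower}.

(b) Choose $E\subset V$ of dimension $j$ on which $s(v)\le(\sigma_j+\kappa/2)|v|^2$.
Put
\[
\omega=\rho+\max\{\dist(v,V_h):v\in E,\ |v|=1\}.
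\]
Then $\omega\to0$ as $h,\rho\to0$, since $E$ has finite dimension.
By \cref{lem:transfer}, $|\Phi_hv-v|\le C\omega|v|$ on $E$, and $\norm{\Pi\tilde B\Phi_hv}\le\norm{Bv}$.
Hence, for small $\omega$, the space $\Phi_hE$ has dimension $j$, and
\[
\tilde s_h(\Phi_hv)\le s(v)+C\omega|v|^2\le(\sigma_j+\kappa)|\Phi_hv|^2\qquad\forall\,v\in E .\qedhere
\]
\end{proof}

\begin{remark}[Dependence on the equilibrium]\label{rem:lip}
Let $\xi'$ be a second $K$-regular equilibrium, possibly for another load $f$.
The proof of (a), applied to $v\mapsto v-R(B_\xi-B_{\xi'})v$ and then with the roles exchanged, gives $|\sigma_j(\xi)-\sigma_j(\xi')|\le C\norm{\xi-\xi'}_\infty$.
\end{remark}

\subsection{Existence and uniqueness via Banach's theorem}

We call $\xi$ \emph{nondegenerate of index $m\ge0$ with gap $\alpha\in(0,1]$} if
\begin{equation}\label{eq:gap}
\sigma_{m+1}\ge\alpha\qquad\text{and, if }m\ge1,\qquad\sigma_m\le-\alpha .
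\end{equation}
The fixed-point argument follows the pattern of Brezzi, Rappaz and Raviart \cite{BRR}.
The discrete stability that it requires is supplied by \cref{thm:minmax}.

\begin{theorem}[Existence, uniqueness, error bound and Morse index]\label{thm:banach}
Let $k\ge2$ and $\delta_h\to0$.
Let $\xi$ be a $K$-regular equilibrium satisfying \eqref{eq:gap}.
There are $h_1,\rho_1,C_\alpha>0$ such that the following holds for $h\le h_1$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:disc} has exactly one solution $\xi_h$ with $\norm{\xi_h-\xi}_\infty\le\rho_1$.
\item[(b)] This solution satisfies
\[
\norm{\xi-\xi_h}_X\le C_\alpha\inf_{\zeta\in X_h}\norm{\xi-\zeta}_X,\qquad\norm{\xi-\xi_h}_\infty\le C_\alpha h^{1/2}.
\]
In particular, the error in $X$ is $O(h^r)$ if $\xi\in H^{r+1}\times H^r$ and $2\le r\le k$.
\item[(c)] The discrete equilibrium is nondegenerate of index $m$ with gap $\alpha/2$.
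\item[(d)] If $m=0$, then every $\hat u\in V_h$ with $\norm{\nabla(\hat u-u)}_{L^\infty}\le\rho_1$ satisfies
\[
\mathcal E_h(\hat u)\ge\mathcal E_h(u_h)+\frac\alpha4|\hat u-u_h|^2 .
\]
\end{enumerate}
The constant $C_\alpha$ depends on $\xi$ and $\eps$ only through $K$ and $\alpha$.
If $m=0$, so do $\rho_1$ and, for a given sequence $(\delta_h)$, $h_1$.
\end{theorem}
\begin{proof}
\emph{Step 1: the discrete gap.}
By \cref{thm:minmax}, all $\rho$-close pairs satisfy \eqref{eq:gap} with $\tilde\sigma_{j,h}$ in place of $\sigma_j$ and $\alpha/2$ in place of $\alpha$, provided $h$ and $\rho$ are small.
For $m=0$ only the quantitative bound \eqref{eq:lower} is needed.

\emph{Step 2: the discrete Hessian is uniformly invertible.}
Let $g_1\in V_h'$ and $g_2\in Q_h$, and suppose that $(w,z)\in X_h$ satisfies
\[
\mathcal A\bigl((w,z),(v,q)\bigr)=\langle g_1,v\rangle+(g_2,q)\qquad\forall\,(v,q)\in X_h .
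\]
We use Step 1 and \cref{lem:complement} with $(\tilde a,\tilde B)=(a,B)$, and omit the tildes.
Put $w_0=-R_hg_2$ and $w_1=w-w_0$.
Then $\Pi Bw_1=-\eps z$, so $w_1\in Z_h$.
The bilinear form of $s_h$ satisfies
\[
s_h(w_1,v)=\langle g_1,v\rangle-a(w_0,v)\qquad\forall\,v\in Z_h .
\]
It has no eigenvalue in $(-\alpha/2,\alpha/2)$, so $|w_1|\le C\alpha^{-1}(\norm{g_1}+\norm{g_2})$.
Testing with $(R_hz,0)$ gives $\norm z^2=a(w,R_hz)-\langle g_1,R_hz\rangle$, which bounds $z$ in the same way.
Thus the operator $\mathcal A_h:X_h\to X_h'$ induced by $\mathcal A$ is invertible, with $\norm{\mathcal A_h^{-1}}\le C/\alpha$.

\emph{Step 3: contraction.}
Define $\Psi(\zeta)=\zeta-\mathcal A_h^{-1}(\mathcal L'(\zeta)|_{X_h})$.
Its fixed points are the solutions of \eqref{eq:disc}.
By \eqref{eq:T1}, $\Psi$ has Lipschitz constant at most $1/2$ in $\norm\cdot_X$ on
\[
\mathbb B=\{\zeta\in X_h:\norm{\zeta-\xi}_\infty\le\rho_1\},
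\]
provided $\rho_1\le c\alpha$.
Hence $\mathbb B$ contains at most one solution.

Since $\mathcal L'(\xi)=0$, the bounds \eqref{eq:T1} and \eqref{eq:interp} give $\norm{\Psi(I_h\xi)-I_h\xi}_X\le\frac12C_1h^2$ for small $h$, with $C_1=C/\alpha$.
Consider the closed ball of radius $C_1h^2$ about $I_h\xi$ in $(X_h,\norm\cdot_X)$.
By \eqref{eq:interp}, its elements satisfy $\norm{\zeta-\xi}_\infty\le C(1+C_1)h^{1/2}$, so the ball lies in $\mathbb B$ for small $h$.
Then $\Psi$ maps the ball into itself, and Banach's theorem yields $\xi_h$.
This proves (a) and the second bound in (b).
Step 1 and \eqref{eq:T0} give (c).

\emph{Step 4: quasi-optimality.}
Both $\mathcal L'(\xi)$ and $\mathcal L'(\xi_h)$ vanish on $X_h$.
By \eqref{eq:T1} and Step 2, every $\zeta\in X_h$ satisfies
\[
\norm{\xi_h-\zeta}_X\le C\alpha^{-1}\bigl(\norm{\xi-\zeta}_X+C_\alpha h^{1/2}\norm{\xi-\xi_h}_X\bigr).
\]
For small $h$ the last term is absorbed after using the triangle inequality.
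This completes (b).

\emph{Step 5: local minimality.}
Let $e=\hat u-u_h$ and $\zeta_t=(u_h+te,p_h)$, and set
\[
\tilde a=2\int_0^1(1-t)\,a_{\zeta_t}\,dt,\qquad\tilde B=\int_0^1B_{\zeta_t}\,dt .
\]
This pair is $C\rho_1$-close.
Completing the square gives
\[
\mathcal E_h(\hat u)=\mathcal L(\hat u,p_h)+\frac1{2\eps}\norm{\Pi G(I+\nabla\hat u)+\eps p_h}^2,
\]
and this also holds for $\eps=0$.
By \eqref{eq:disc} and Taylor's formula,
\[
\mathcal L(\hat u,p_h)=\mathcal E_h(u_h)+\tfrac12\tilde a(e,e),\qquad\Pi G(I+\nabla\hat u)+\eps p_h=\Pi\tilde Be .
\]
Thus $\mathcal E_h(\hat u)-\mathcal E_h(u_h)=\frac12\tilde s_h(e)$.
After decreasing $\rho_1$ if necessary, Step 1 gives (d).
\end{proof}

\subsection{Convergence of critical loads}

We keep the assumptions $k\ge2$ and $\delta_h\to0$.
Let $\xi(t)$, $0\le t\le t_1$, be $K$-regular equilibria for loads $f(t)$, depending continuously on $t$ in $\norm\cdot_\infty$.
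Suppose that stability is lost at $t_c\in(0,t_1)$, in the sense that $\sigma_1(\xi(t))>0$ for $t<t_c$, while $\sigma_1(\xi(t))<0$ for some $t>t_c$ arbitrarily close to $t_c$.

We say that the method \emph{follows the path stably at $t$} if \eqref{eq:disc}, with load $f(t)$, has a stable solution within $\norm\cdot_\infty$-distance $h^{1/4}$ of $\xi(t)$.
Let $t_{c,h}$ be the supremum of all $t$ such that this holds on the whole of $[0,t]$.

\begin{corollary}[The stability range is reproduced]\label{cor:range}
We have $t_{c,h}\to t_c$ as $h\to0$.
\end{corollary}
\begin{proof}
Let $t'<t_c$.
By \cref{rem:lip}, $\sigma_1(\xi(t))$ has a positive minimum on $[0,t']$.
So \cref{thm:banach} applies there with $m=0$ and constants independent of $t$.
Hence $\liminf t_{c,h}\ge t'$.

If $\sigma_1(\xi(t''))<0$, then \cref{thm:minmax}(b) shows that, for small $h$, every state within distance $h^{1/4}$ of $\xi(t'')$ has $\sigma_{1,h}<0$.
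Hence $\limsup t_{c,h}\le t''$.
Now let $t'$ and $t''$ tend to $t_c$.
\end{proof}

At a limit point the convergence is much faster.
Doubling of the order at such points is a classical effect \cite[Part~II]{BRR}.
We obtain it by loading the body through a spring, which makes the limit point stable.

\begin{theorem}[Limit loads]\label{thm:limit}
Let $b=0$, $f\in V'$ and $2\le r\le k$.
Let $t\mapsto\xi(t)=(u(t),p(t))$ be a $C^1$ path in $H^{r+1}\times H^r$, defined on a compact interval, of equilibria for the loads $\lambda(t)f$.
Assume that it is parametrized by $t=\lambda(t)+\langle f,u(t)\rangle$, and that for some $\alpha>0$
\begin{equation}\label{eq:spring}
s_{\xi(t)}(v)+\langle f,v\rangle^2\ge\alpha|v|^2\qquad\text{for all }t\text{ and all }v\in V .
\end{equation}
Then for small $h$ there is a $C^1$ path of discrete equilibria $\xi_h(t)$ for loads $\lambda_h(t)f$ such that
\[
\norm{\xi(t)-\xi_h(t)}_X\le Ch^r,\qquad|\lambda(t)-\lambda_h(t)|\le Ch^{2r},
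\]
where $C$ also depends on $f$, $\alpha$ and the $C^1$ norm of the path.

Suppose in addition that $\max\lambda$ exceeds the values of $\lambda$ at both ends of the interval.
Then, for small $h$, $\lambda_h$ attains its maximum at an interior point, the discrete Hessian is singular there, and $|\max\lambda-\max\lambda_h|\le Ch^{2r}$.
\end{theorem}
\begin{proof}
Consider \eqref{eq:lagr} with $b(w,v)=\langle f,w\rangle\langle f,v\rangle$ and load $tf$.
Its exact and discrete equilibria are those of the original problem with load factor $t-\langle f,u\rangle$.
So $\xi(t)$ is one of them, and it is stable by \eqref{eq:spring}.
By compactness, the path is $K$-regular for one $K$.
\Cref{thm:banach} gives $\xi_h(t)$ and the first estimate, uniformly in $t$.
We put $\lambda_h(t)=t-\langle f,u_h(t)\rangle$.
By \eqref{eq:T0} and Step 2 of that proof, the discrete Hessian of the modified problem is invertible at $\xi_h(t)$.
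The implicit function theorem and local uniqueness show that $\xi_h$ is $C^1$.

Let $\mathcal A$ be the Hessian of the modified problem at $\xi(t)$.
Differentiating the exact equation in $t$ gives $\mathcal A(\dot\xi,(v,q))=\langle f,v\rangle$ for all $(v,q)\in X$.
With $e=\xi-\xi_h$ it follows that
\[
\lambda_h-\lambda=\langle f,u-u_h\rangle=\mathcal A(e,\dot\xi-I_h\dot\xi)+\mathcal A(e,I_h\dot\xi).
\]
The first term is $O(h^{2r})$ by \eqref{eq:interp}.
The second is at most $C\norm e_X^2\norm{I_h\dot\xi}_\infty\le Ch^{2r}$, by \eqref{eq:T2} and \eqref{eq:disc}.

The claims on the location and value of the maximum follow from this uniform bound.
At an interior maximum, $\dot\lambda_h=0$, so $\dot\xi_h$ lies in the kernel of the discrete Hessian of the original problem.
It is not zero, because $\dot\lambda_h+\langle f,\dot u_h\rangle=1$.
\end{proof}

\begin{remark}
Condition \eqref{eq:spring} holds near a simple limit point at the end of the stable range, where $\sigma_1=0<\sigma_2$ and the null mode $v_c$ satisfies $\langle f,v_c\rangle\ne0$.
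Indeed, $s$ controls the component of $v$ orthogonal to $v_c$, and $\langle f,v\rangle$ then controls the rest.
By \cref{rem:lip} the bound persists at nearby equilibria.
\end{remark}

\section{Pairs with spurious instabilities}\label{sec:failure}

The examples of this section are solved analytically.
In each of them the exact equilibrium belongs to $X_h$, so the failure is not an approximation error.

\subsection{Necessity of the criterion}

The next statement applies separately to the two cases in \eqref{eq:defect}.

\begin{theorem}[A vanishing defect is necessary]\label{thm:necessary}
Suppose that $\limsup_{h\to0}\delta_h>0$.
Then there are $W$, $\Theta$ and $\eps$, in the case under consideration, with the following property.
For $f=0$ and $b=0$, the state $\xi=0$ is a stable equilibrium and solves \eqref{eq:disc}, but $\sigma_{1,h}(0)\le-1$ for a sequence $h\to0$.
\end{theorem}
\begin{proof}
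Choose $0<\delta<\limsup\delta_h$ and $\Lambda\ge\max\{1,3\delta^{-2}\}$.
Let $\Theta=\ln$ and
\[
W(F)=\tfrac12F:F-\ln J-\tfrac\Lambda2(\ln J)^2 .
\]
Take $\eps=0$ in the incompressible case and $\eps=1/\Lambda$ in the other.
Since $DW(I)=0$ and $G(I)=0$, the state $\xi=0$ solves both problems.
We have $a(v,v)=2\norm{\sym\nabla v}^2-\Lambda\norm{\Div v}^2$ and $Bv=\Div v$.
Hence $s(v)=2\norm{\sym\nabla v}^2$ wherever $s$ is finite, and $\sigma_1>0$ by Korn's inequality.
For $v\in V_h^\eps$, on the other hand,
\[
s_h(v)=2\norm{\sym\nabla v}^2-\Lambda\norm{(\id-\Pi)\Div v}^2 .
\]
If $\delta_h\ge\delta$, a maximizer in \eqref{eq:defect} gives $s_h(v)\le-|v|^2$.
\end{proof}

\subsection{A neo-Hookean block}

The energy in the last proof was chosen to expose the defect.
We now show that standard pairs fail for a standard energy.
The example is the benchmark of \cite{ABLR05}, posed in a deep box.
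For the planar MINI element, a failure of this kind was already shown there.

Let $\Omega=(0,1)^{d-1}\times(-\ell,0)$ with $\ell\in\mathbb N$.
The top face is free and all other faces are clamped.
For $\mu>0$ and $\gamma\ge0$ we take
\[
W(F)=\tfrac\mu2(F:F-d)-\mu\ln J,\qquad\Theta=\ln,\qquad\eps=0,\qquad b=0,\qquad\langle f,v\rangle=\gamma\int_\Omega v_d\,dx .
\]
Then $u=0$, $p=\gamma x_d$ is an equilibrium.
It solves \eqref{eq:disc} whenever $Q_h$ contains the affine functions.
At this state $Bv=\Div v$ and
\begin{equation}\label{eq:abench}
a(v,v)=\mu|v|^2+\int_\Omega(\mu+p)\,\nabla v:\nabla v^\top dx
=2\mu\norm{\sym\nabla v}^2+\int_\Omega p\,\nabla v:\nabla v^\top dx .
\end{equation}

\begin{lemma}[Local defect modes]\label{lem:modes}
Consider the MINI pair or the Taylor--Hood pair $\mathbb P^2$--$\mathbb P^1$.
There are $\delta_*,C_*>0$, depending only on $d$ and the mesh constants, with the following property.
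For every element $T$ at distance more than $C_*h$ from $\partial\Omega$, there is $v\in V_h\setminus\{0\}$, supported within distance $C_*h$ of $T$, with $\Pi\Div v=0$ and $\norm{\Div v}\ge\delta_*|v|$.
\end{lemma}
\begin{proof}
In both cases $Q_h$ consists of the continuous piecewise affine functions.
So $\Pi\Div v=0$ means $(v,\nabla q)=0$ for all $q\in Q_h$.

\emph{MINI.}
Let $g$ be the curl of the hat function of a vertex of $T$ if $d=2$, and the curl of the Whitney function of an edge of $T$ if $d=3$.
It is nonzero, piecewise constant and orthogonal to all gradients.
On each element $T'$ put $v=\psi_{T'}g$, where $\psi_{T'}$ is the element bubble with mean value one.
Then $(v,\nabla q)=(g,\nabla q)=0$.
No directional derivative of the reference bubble vanishes identically.
By scaling, $\norm{\Div v}_{L^2(T')}\ge c\norm{\nabla v}_{L^2(T')}$.

\emph{Taylor--Hood.}
Let $y_1,y_2,y_3$ be vertices of $T$, with hat functions $\phi_1,\phi_2,\phi_3$ and indices modulo $3$.
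Put
\[
v=\sum_{i=1}^3\frac{\phi_i\phi_{i+1}}{(\phi_i,\phi_{i+1})}\,(y_{i+1}-y_i).
\]
Then $(v,\nabla q)=\sum_i(q(y_{i+1})-q(y_i))=0$ and $|v|^2\le Ch^{-d}$.
The edge $y_1y_2$ is interior, so some element contains it but does not contain $y_3$.
On that element $\Div v=(\phi_1-\phi_2)/(\phi_1,\phi_2)$.
Hence $\norm{\Div v}^2\ge ch^{-d}$.
\end{proof}

\begin{theorem}[Failure of the Taylor--Hood and MINI elements]\label{thm:benchmark}
There is $\gamma_0>0$, depending only on $d$, such that the exact equilibrium is stable for all $\ell$ and all $0\le\gamma\le\gamma_0\mu$.
For the pairs of \cref{lem:modes} and any fixed
\[
\gamma\ge2\mu(1+2\delta_*^{-2})/\ell,
\]
its discrete Morse index is at least $ch^{-d}$ for all sufficiently small $h$.
\end{theorem}
\begin{proof}
We use the identity
\begin{equation}\label{eq:null}
\nabla v:\nabla v^\top-(\Div v)^2=\Div\bigl((v\cdot\nabla)v-v\Div v\bigr).
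\end{equation}
Since $p=0$ on $\Gamma_N$, integration by parts and density give, for all $v\in V$,
\[
\int_\Omega p\bigl(\nabla v:\nabla v^\top-(\Div v)^2\bigr)dx=-\gamma\int_\Omega(v\cdot\nabla v_d-v_d\Div v)\,dx .
\]
Poincar\'e's inequality across the width gives $\norm v\le|v|/\pi$.
Korn's inequality, applied on each of the $\ell$ unit cubes with a clamped side, gives $2\norm{\sym\nabla v}^2\ge c_0|v|^2$ with $c_0=c_0(d)$.
By \eqref{eq:abench}, divergence-free fields satisfy $a(v,v)\ge(\mu c_0-\gamma/\pi)|v|^2$.
We may take $\gamma_0=\pi c_0/2$.

Now let $v$ be a mode from \cref{lem:modes} for an element in the lower half of $\Omega$.
Let $p_0\le-\gamma\ell/2$ be a value of $p$ on that element.
Since $v$ vanishes on $\partial\Omega$, \eqref{eq:null} gives $\int_\Omega\nabla v:\nabla v^\top=\norm{\Div v}^2$.
On the support of $v$ we have $|p-p_0|\le C\gamma h$.
Also $\mu+p_0\le-2\mu\delta_*^{-2}$, by the assumption on $\gamma$.
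Therefore
\[
a(v,v)\le(\mu+C\gamma h)|v|^2+(\mu+p_0)\norm{\Div v}^2\le(-\mu+C\gamma h)|v|^2,
\]
which is negative for small $h$.
There are at least $ch^{-d}$ such modes with disjoint supports.
They span a subspace of $\mathbb T_h(\xi)$ on which $a$ is negative definite.
\end{proof}

On fine meshes the critical load of these two methods is thus $O(\mu/\ell)$, while the true critical load stays above $\gamma_0\mu$ for every depth $\ell$.
The Scott--Vogelius elements of \cref{thm:SV} reproduce the true stability range here and, by \cref{cor:range}, along every $K$-regular path of finite deformations.

\end{document}
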